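\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SLtwoC}{\mathrm{SL}(2,\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tys}{tys}
\DeclareMathOperator{\Tys}{Tys}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{introthm}{Theorem}

\title{Sink Constants and Polar Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu\in\C$. Palesi showed that the sink constant of $\mu$-Markoff maps is the largest modulus of a root of $w^3-3w^2+\mu$. We give a self-contained proof of about one page, which uses Laguerre's convexity argument for polar derivatives and the intermediate value theorem. The proof also gives a rate of decrease for the trace reduction algorithm. From this we recover the maximal trace systoles of the one-holed torus and of the non-orientable surface of genus $3$.
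\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact surface of negative Euler characteristic and $\rho:\pi_1(\Sigma)\to\SLtwoC$ a representation. Following Palesi \cite{Pal}, the \emph{trace systole} of $\rho$ is
$$\tys(\rho)=\inf\big\{|\tr\rho(\gamma)| \ : \ \gamma \text{ an essential simple closed curve}\big\}.$$
Here a curve is essential if it is not peripheral and bounds neither a disk nor a M\"obius band. We write $\Tys(\Sigma)$ for the supremum of $\tys$ when $\Sigma$ is closed. For the one-holed torus $\Sigma_{1,1}$, we write $\Tys_k(\Sigma_{1,1})$ for its supremum over the representations with boundary trace $k$.

The traces of simple curves on $\Sigma_{1,1}$ form a \emph{$\mu$-Markoff map}, with $\mu=k+2$. This is a trivalent tree of solutions of
$$x^2+y^2+z^2-xyz=\mu,$$
in which neighbors differ by a move such as $x\mapsto yz-x$. To look for a small trace, one applies moves that decrease the modulus of a coordinate. A vertex where no such move exists is a \emph{sink}. The \emph{sink constant} $M(\mu)$ is the best upper bound for $\min\{|x|,|y|,|z|\}$ at a sink.

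Markoff maps are due to Bowditch \cite{Bow}, who found that $M(0)=3$. Tan, Wong and Zhang \cite{TWZ} extended the theory to arbitrary $\mu$ and raised the problem of the optimal constant. A non-optimal bound that also covers the four-holed sphere is in Maloni--Palesi--Tan \cite[Lemma 3.5]{MPT}. The solution of the problem is the main theorem of \cite{Pal}, where $M(\mu)$ is written $M(0,0,0,\mu)$. Our purpose is to give it a short proof.

\begin{introthm}[Palesi]\label{intro:sink}
For every $\mu\in\C$ we have $M(\mu)=|t_\mu|$, where $t_\mu$ is a root of largest modulus of $w^3-3w^2+\mu$.
\end{introthm}

The only earlier proof we know, \cite[Lemmas 3.3 and 3.5]{Pal}, solves a constrained minimization problem in Bowditch's ratios $\frac{x}{yz},\frac{y}{zx},\frac{z}{xy}$. It perturbs a minimizer, studies the envelope of a family of circles, applies the maximum principle, minimizes two algebraic functions along a boundary curve, and compares the result with the explicit formulas for the roots of the cubic. Several of these computations are not written out there.

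From \cite{Bow,Pal} we keep the ratios and the extremal triple $(t_\mu,t_\mu,t_\mu)$, but we avoid the minimization altogether. In the reciprocals $a,b,c$ of the ratios, the Markoff equation reads
$$ab+bc+ca-abc=\mu,$$
which is the polarization of $3w^2-w^3=\mu$. It follows that $a,b,c$ cannot all have modulus greater than $|t_\mu|$. This is an instance of the Grace--Walsh--Szeg\H{o} theorem, and we prove it in a few lines by Laguerre's classical method (see \cite[\S\S13 and 15]{Mar}). It is not enough by itself, because one of $a,b,c$ can be small at a sink where $x,y,z$ are all large. We get around this by moving the constant term of one quadratic equation along a segment.

The outcome is an inequality valid on the edges of the tree, Lemma \ref{lem:edge}, which also gives the second theorem of \cite{Pal}.

\begin{introthm}[Palesi]\label{intro:sys}\
\begin{enumerate}
\item For every $k\in\C$, we have $\Tys_k(\Sigma_{1,1})=|t_{k+2}|$.
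\item The closed non-orientable surface $N_3$ of genus $3$ satisfies $\Tys(N_3)=\sqrt{3+\sqrt{17}}$.
\end{enumerate}
Both suprema are attained.
\end{introthm}

In \cite{Pal}, part (1) is stated for $k\neq2$, and its proof needs a further result on infinite descending paths, \cite[Lemma 3.11]{TWZ}. We need neither that result nor the restriction on $k$. For hyperbolic surfaces, the corresponding systolic inequalities go back to Schmutz \cite{Sch} and Gendulphe \cite{Gen}. We do not revisit the results of \cite{Pal} on the four-holed sphere and the surface of genus $2$.

\medskip

\textbf{Plan of the paper.}

Section \ref{s:mar} contains the definitions. In Section \ref{s:sink} we prove Theorem \ref{intro:sink}, and then bound the infimum of an arbitrary Markoff map. The last two sections concern only Theorem \ref{intro:sys}: Section \ref{s:char} collects the standard facts about curves and traces, and Section \ref{s:sys} gives the proof.

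\section{Generalized Markoff maps}\label{s:mar}

We use the setting of \cite{Bow,TWZ}.

\subsection{The tree and its regions}

Let $\mathcal T$ be the planar trivalent tree dual to the Farey triangulation, and $\Omega$ the set of its complementary regions. Three regions meet at each vertex. We write $(Y,Z;X,X')$ for the edge that lies between the two \emph{adjacent} regions $Y,Z$ and has the regions $X,X'$ at its ends. The value of a function $\phi:\Omega\to\C$ on a region is denoted by the corresponding lower case letter.

\begin{Definition}
A function $\phi:\Omega\to\C$ is a \emph{$\mu$-Markoff map} if
\begin{equation}\label{eqn:vertex}
x^2+y^2+z^2-xyz=\mu
\end{equation}
whenever $X,Y,Z$ meet at a vertex, and
\begin{equation}\label{eqn:edge}
x+x'=yz
\end{equation}
for every edge $(Y,Z;X,X')$.
\end{Definition}

Equivalently, on each edge, $x$ and $x'$ are the two roots of
\begin{equation}\label{eqn:quad}
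w^2-yz\,w+y^2=\mu-z^2.
\end{equation}
Any solution of \eqref{eqn:vertex}, placed at one vertex, therefore extends to a unique $\mu$-Markoff map.

\subsection{Sinks}

\begin{Definition}
The vertex where $X,Y,Z$ meet is a \emph{sink} of $\phi$ if
$$|x|\le|yz-x|,\qquad |y|\le|zx-y|,\qquad |z|\le|xy-z|.$$
The \emph{sink constant} $M(\mu)$ is the supremum of $\min\{|x|,|y|,|z|\}$ over all sinks of all $\mu$-Markoff maps.
\end{Definition}

\section{Sink constant}\label{s:sink}

Fix $\mu\in\C$, and set
$$P(w)=w^3-3w^2+\mu,\qquad R=|t_\mu|,\qquad D=\{w\in\C : |w|\le R\}.$$
The disk $D$ contains the roots of $P$. By the Gauss--Lucas theorem, the roots of $P'$ lie in the convex hull of those of $P$. Since $P'(2)=0$, we have $R\ge2$.

\subsection{Value of the constant}

With this notation, Theorem \ref{intro:sink} reads as follows.

\begin{Theorem}\label{thm:sink}
We have $M(\mu)=R$.
\end{Theorem}

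We deduce it from an estimate on a single edge.

\begin{Lemma}\label{lem:edge}
Let $\phi$ be a $\mu$-Markoff map and $(Y,Z;X,X')$ an edge with $|y|\ge|z|>R$. Then
$$\min\{|x|,|x'|\}\le \frac{R}{|z|}\,|y|.$$
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:sink} using Lemma \ref{lem:edge}]
Label the values at a sink so that $|x|\ge|y|\ge|z|$, and let $x'=yz-x$. Then $\min\{|x|,|x'|\}=|x|\ge|y|$. If $|z|>R$, the lemma makes this minimum strictly smaller than $|y|$. Hence $|z|\le R$, and $M(\mu)\le R$.

Conversely, $(t_\mu,t_\mu,t_\mu)$ solves \eqref{eqn:vertex}, and it is a sink because $|t_\mu^2-t_\mu|\ge R(R-1)\ge R$. So $M(\mu)\ge R$.
\end{proof}

To prove Lemma \ref{lem:edge}, we need one property of the cubic.

\begin{Lemma}\label{lem:polar}
If $|a|,|b|,|c|>R$, then $ab+bc+ca-abc\neq\mu$.
\end{Lemma}

\begin{proof}
We follow Laguerre's argument. Let $f$ be a polynomial of degree $n\geq 1$ with roots $r_1,\dots,r_n\in D$, and let $u\notin D$. Its polar derivative is the polynomial $f_u(w)=f(w)+\frac1n(u-w)f'(w)$. For $w\notin D$ we have
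$$\frac{f_u(w)}{f(w)}=\frac1n\sum_{j=1}^n\frac{u-r_j}{w-r_j}.$$
The map $r\mapsto\frac{u-r}{w-r}$ is M\"obius or constant, and has no zero or pole in $D$. It therefore sends $D$ onto a disk or a point, which avoids $0$. By convexity the average above is not zero. So $f_u$ has no root outside $D$.

Apply this to $f=P$ and $u=a$. The resulting polynomial
$$Q(w)=P_a(w)=(a-1)w^2-2aw+\mu$$
has degree $2$, as $|a|>2$, and its roots lie in $D$. Apply it again to $f=Q$ and $u=b$. Since $c\notin D$, we get
\[0\neq Q_b(c)=(ab-a-b)c-ab+\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
For $s\in[0,1]$, let $h(s)$ be the smallest modulus of a root of
\begin{equation}\label{eqn:family}
w^2-z^2w+z^2=s\,\frac{z^2}{y^2}\,(\mu-z^2).
\end{equation}
This quadratic is monic, so $h$ is continuous. For $s=0$, the reciprocals of the two roots have sum $1$, hence $h(0)\le2\le R$. For $s=1$, the roots are $xz/y$ and $x'z/y$, by \eqref{eqn:quad}. So we have to show that $h(1)\le R$.

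Suppose that $h(1)>R$. By the intermediate value theorem, there is $s\in(0,1]$ for which \eqref{eqn:family} has a root $a$ with $R<|a|\le|z|$. Set
$$b=\frac{z^2}{a},\qquad c=\frac{y^2}{sz^2}\,a.$$
Then $|b|\ge|z|>R$ and $|c|\ge|a|>R$. But \eqref{eqn:family} gives
$$ab+bc+ca-abc=z^2+\frac ca\,\big(a^2-z^2a+z^2\big)=z^2+(\mu-z^2)=\mu,$$
which contradicts Lemma \ref{lem:polar}.
\end{proof}

The proof of Theorem \ref{intro:sink} is now complete.

\begin{Remark}
For $s=1$ and $a=xz/y$, the formulas above give $b=yz/x$ and $c=xy/z$, so $a,b,c$ are the reciprocals of Bowditch's ratios. When $|x|>|y|$, this value of $b$ may lie in $D$. The role of $s$ is to shrink $a$, with $ab$ fixed, until $b$ has left $D$.
\end{Remark}

\subsection{The infimum of a Markoff map}

Lemma \ref{lem:edge} applies equally well to maps that have no sink. We write $m(\phi)=\inf_{X\in\Omega}|\phi(X)|$.

\begin{Proposition}\label{prop:inf}\
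\begin{enumerate}
\item Every $\mu$-Markoff map satisfies $m(\phi)\le|t_\mu|$.
\item If a Markoff map takes the values $(t,t,t)$ at some vertex, with $|t|\ge2$, then $m(\phi)=|t|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Suppose that $m=m(\phi)>R$. Given adjacent regions $Y,Z$, labeled so that $|y|\ge|z|$, Lemma \ref{lem:edge} provides a region $X$ adjacent to $Z$ with
$$|xz|\le R|y|\le\frac Rm\,|yz|.$$
Iterating, we find pairs of adjacent regions whose products tend to $0$. This is impossible, since all these products have modulus at least $m^2$.

(2) This is the usual growth argument. We claim that each edge $(Y,Z;X,X')$, crossed from $X$ to $X'$ away from the given vertex and labeled so that $|y|\ge|z|$, satisfies $|x|\le|y|$ and $|z|\ge|t|$. This holds for the first three edges. If it holds for one edge, then
$$|x'|\ge|y||z|-|x|\ge|y|.$$
Each of the next two edges lies between $X'$ and one of $Y,Z$, and starts at the other, so the claim holds for them too. Every region borders an edge, hence $|\phi|\ge|t|$ on $\Omega$.
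\end{proof}

\section{Characters of surface groups}\label{s:char}

\subsection{One-holed torus}\label{ss:torus}

Write $\pi_1(\Sigma_{1,1})=\langle\alpha,\beta\rangle$, with boundary curve $[\alpha,\beta]$. We use the following classical correspondence (see \cite[\S\S2--3]{TWZ} and \cite{Gol}). Slopes identify the homotopy classes of essential simple closed curves with $\Omega$. If $\rho$ has boundary trace $k$, then $\phi(X)=\tr\rho(X)$ is a $(k+2)$-Markoff map, and every $(k+2)$-Markoff map arises in this way. In particular $\tys(\rho)=m(\phi)$.

\subsection{Non-orientable surface of genus $3$}

The curves on $N_3$ are classified in \cite[\S1]{Gen}. There is a one-sided curve $\delta$ whose complement is a one-holed torus, so that
$$\pi_1(N_3)=\langle\alpha,\beta,\delta\mid[\alpha,\beta]=\delta^2\rangle.$$
Each essential curve $X$ of this torus is disjoint from exactly one one-sided curve $X^*$ other than $\delta$, and $X^*$ crosses $\delta$ once. Up to homotopy, the essential simple closed curves of $N_3$ are $\delta$, the curves $X$ and the curves $X^*$.

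Let $\rho$ be a representation of $\pi_1(N_3)$ and $d=\tr\rho(\delta)$. Since $\tr\rho(\delta^2)=d^2-2$, the restriction of $\rho$ to the torus defines a $d^2$-Markoff map $\phi$. Cutting $N_3$ along $X$ gives a two-holed projective plane with spine $\delta\cup X^*$. Its boundary curves are $\delta X^*$ and $\delta(X^*)^{-1}$, and both are copies of $X$. The identity $\tr A\tr B=\tr AB+\tr AB^{-1}$ thus gives
$$d\,\tr\rho(X^*)=2\phi(X),$$
a relation found in \cite[\S4.3]{Pal} and, for lengths, in \cite[\S1]{Gen}. When $d\ne0$, it follows that
\begin{equation}\label{eqn:N3}
\tys(\rho)=\min\left\{|d|,\ m(\phi),\ \frac{2m(\phi)}{|d|}\right\}.
\end{equation}

\section{Trace systoles}\label{s:sys}

As in \cite{Pal}, we obtain Theorem \ref{intro:sys} by applying the bound on Markoff maps to each surface.

\subsection{One-holed torus}

\begin{proof}[Proof of Theorem \ref{intro:sys}.(1)]
By Section \ref{ss:torus}, $\Tys_k(\Sigma_{1,1})$ is the supremum of $m(\phi)$ over the $\mu$-Markoff maps, with $\mu=k+2$. By Proposition \ref{prop:inf}, it is at most $|t_\mu|$, and the map with values $(t_\mu,t_\mu,t_\mu)$ at a vertex attains this bound.
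\end{proof}

\subsection{Non-orientable surface of genus $3$}

\begin{proof}[Proof of Theorem \ref{intro:sys}.(2)]
Let $\rho$ be a representation with $\sigma=\tys(\rho)>0$, so that $|d|\ge\sigma$, and let $R=|t_{d^2}|$. Proposition \ref{prop:inf} and \eqref{eqn:N3} give $R\ge m(\phi)\ge\sigma|d|/2$. Since $t_{d^2}=3-d^2/t_{d^2}^2$, we obtain
$$\frac{\sigma^2}{2}\le R\le3+\frac{|d|^2}{R^2}\le3+\frac4{\sigma^2}.$$
Hence $\sigma^4-6\sigma^2-8\le0$, that is, $\sigma^2\le3+\sqrt{17}$.

For equality, take $t=\frac12(3+\sqrt{17})$ and $d=i\sqrt{2t}$. Then $t^2-3t=2$, so $3t^2-t^3=d^2$. Choose $\rho(\alpha)$ and $\rho(\beta)$ realizing the $d^2$-Markoff map with values $(t,t,t)$ at a vertex. Their commutator $C$ has trace $d^2-2$, so $\det(C+I)=d^2$ and, by Cayley--Hamilton, $(C+I)^2=d^2C$. Setting $\rho(\delta)=(C+I)/d$ therefore defines a representation of $\pi_1(N_3)$ with $\tr\rho(\delta)=d$. Proposition \ref{prop:inf} gives $m(\phi)=t$, and \eqref{eqn:N3} gives $\tys(\rho)=\sqrt{2t}=\sqrt{3+\sqrt{17}}$.
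\end{proof}

\end{document}
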